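\documentclass[reqno,a4paper]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,enumerate}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{hyp}[thm]{Hypotheses}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Rd}{\mathbb R^d}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\title[Sharp criteria for improvement of summability]{Necessary and sufficient conditions for improvement of summability in nonautonomous Kolmogorov equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

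\begin{document}

\begin{abstract}
We study the evolution operator $G(t,s)$ of a nonautonomous uniformly elliptic operator in $\Rd$ whose diffusion coefficients are bounded and uniformly continuous in space, and whose drift satisfies a one-sided Lipschitz condition. We prove that $G(t,s)$ is supercontractive (resp.\ ultrabounded) with respect to a tight evolution system of measures if and only if the flow of the drift is sublinear (resp.\ bounded). We also characterize ultracontractivity, and we derive it from the optimal Osgood condition on the radial part of the drift. Two examples show that ultraboundedness does not imply ultracontractivity, even for semigroups, and that supercontractivity does not imply logarithmic Sobolev inequalities when the diffusion depends on the space variable.
\end{abstract}

\maketitle

\section{Introduction}

Consider the Markov semigroup $T(t)$ of an elliptic operator with unbounded coefficients in $\Rd$, and an invariant probability measure $\mu$. Each $T(t)$ is a contraction in $L^p(\Rd,\mu)$, and a strongly confining drift may force it to take values in a smaller space. One speaks of \emph{supercontractivity} when $T(t)$ sends $L^p$ into $L^q$ for all $t>0$ and $1<p<q<+\infty$, of \emph{ultraboundedness} when $q=+\infty$ is allowed, and of \emph{ultracontractivity} when $p=1$ is allowed as well. For symmetric semigroups the last two notions coincide by duality. The classical approach is through logarithmic Sobolev inequalities \cite{Gross,DS}. Nonsymmetric semigroups with curvature bounded from below were treated by R\"ockner and Wang \cite{RW}.

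In the nonautonomous case one deals with operators
\begin{equation}\label{A}
(\A(t)\zeta)(x)=\Tr(Q(t,x)D^2\zeta(x))+\langle b(t,x),\nabla\zeta(x)\rangle,\qquad t\in I,\ x\in\Rd,
\end{equation}
where $I$ is an open right halfline. The roles of $T(t)$ and $\mu$ are taken by an evolution operator $G(t,s)$ and by a tight evolution system of measures $\{\mu_t:t\in I\}$, see \cite{KLL,ALL}. Angiuli and Lorenzi \cite{AL} studied the three properties assuming that $Q$ does not depend on $x$ and that $\nabla_xb\le r_0<0$ as a quadratic form. They proved that supercontractivity is equivalent to the inequalities
\begin{equation}\label{LSI}
\int_{\Rd}f^2\log\frac{|f|}{\|f\|_{2,\mu_s}}\,d\mu_s\le\varepsilon\|\,|\nabla f|\,\|_{2,\mu_s}^2+\beta(\varepsilon)\|f\|_{2,\mu_s}^2,\qquad s\in I,\ \varepsilon>0,
\tag{LSI$_\varepsilon$}
\end{equation}
and also to the integrability, uniformly in $s$, of all the functions $\varphi_\lambda(x)=e^{\lambda|x|^2}$. They further showed that ultraboundedness is equivalent to the boundedness of all the functions $G(t,s)\varphi_\lambda$. In terms of the coefficients they obtained sufficient conditions. For the three properties these require that, for large $|x|$, $-\langle b(t,x),x\rangle$ dominates a multiple of, respectively,
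\begin{equation}\label{old}
|x|^2\log|x|,\qquad |x|^2(\log|x|)^\alpha\quad(\alpha>1),\qquad |x|^\kappa\quad(\kappa>2).
\end{equation}

Cheng and Thalmaier \cite{CT} carried the characterizations over to evolving manifolds, under a lower curvature bound. For autonomous operators with diffusion of Lipschitz type, Wang \cite[Cor.~1.3]{W11} proved that the two conditions on $\varphi_\lambda$ are sufficient. In \cite[Sect.~2]{W16} he deduced further sufficient conditions for the ultracontractivity of nonsymmetric semigroups from logarithmic Sobolev inequalities, and he remarked that ultracontractivity might be stronger than ultraboundedness. The survey \cite{AL17} records that no characterization of ultracontractivity was available. We are not aware of a later one, nor of necessary and sufficient conditions on the coefficients for the other two properties in this setting.

Here we provide such results, under weaker assumptions than in \cite{AL}. The matrix $Q$ may depend on $x$, with any modulus of continuity, and dissipativity is relaxed to
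\[
\langle b(t,x)-b(t,y),x-y\rangle\le K(|x-y|+|x-y|^2).
\]
Let $\Phi_{t,s}$ be the flow of the drift, that is, let $f\circ\Phi_{t,s}$ be what $G(t,s)f$ becomes when $Q$ is set to zero. We prove in Theorems \ref{thm-super} and \ref{thm-ub} that
\begin{align*}
G(t,s)\text{ is supercontractive}&\iff\sup_{s\in I}\sup_{|x|\le r}|\Phi_{s+\delta,s}x|=o(r)\ \text{ for all }\delta\in(0,1],\\
G(t,s)\text{ is ultrabounded}&\iff\sup_{s\in I}\sup_{x\in\Rd}|\Phi_{s+\delta,s}x|<+\infty\ \text{ for all }\delta\in(0,1].
\end{align*}
Thus both properties are decided by an ordinary differential equation which does not involve $Q$. The two criteria of \cite{AL} in terms of $\varphi_\lambda$ remain valid too.

Next, we show that $G(t,s)$ is ultracontractive if and only if it is ultrabounded and its adjoint maps one function $\varphi_\lambda$ to a bounded function (Theorem \ref{thm-uc}). We also prove that the Osgood condition
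\begin{equation}\label{osgood}
\langle b(t,x),x\rangle\le-|x|h(|x|)\quad(t\in I,\ |x|\ge R),\qquad\int_R^{+\infty}\frac{dr}{h(r)}<+\infty,
\end{equation}
implies ultracontractivity, with no monotonicity or convexity required of $h$. This is optimal (Corollary \ref{cor-osgood}). In particular, the second condition in \eqref{old} already gives ultracontractivity. Integral tests of this kind appear in \cite{KKR} for gradient drifts, and in \cite{RW} for ultraboundedness.

One might hope for two neater statements: that ultracontractivity can be read off the drift as well, and that the equivalence with \eqref{LSI} extends to our class. Both are false. We construct an autonomous operator $\Delta+\langle b,\nabla\rangle$ in $\R^2$, satisfying all the standing assumptions of \cite{AL}, whose semigroup is ultrabounded but not ultracontractive. It becomes ultracontractive after a small change of the diffusion matrix which keeps both the drift and the invariant measure (Theorem \ref{thm-ex1}). We also exhibit an ultrabounded evolution operator, with Lipschitz continuous diffusion, for which \eqref{LSI} fails (Theorem \ref{thm-ex2}).

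For this reason our proofs use no logarithmic Sobolev inequality. As in \cite{RW,AL}, the starting point is a Harnack type estimate. To get it we combine the reflection coupling of \cite{LR,PW} with the coupling by change of measure of \cite{ATW,W11}; related estimates for irregular coefficients are in \cite{LLW}. The idea of comparing a process with a non-expansive flow, to see whether it comes down from infinity, occurs in \cite{Ban}. In general, coming down from infinity is strictly weaker than ultraboundedness \cite{CG}, so that some condition like our one-sided bound is needed. We do not know whether the uniform continuity of $Q$ can be dropped.

Section \ref{sect-2} contains the assumptions and the comparison with the flow. Sections \ref{sect-3}, \ref{sect-4} and \ref{sect-5} deal with the three properties in turn, and Section \ref{sect-6} with the counterexamples.

\subsection*{Notations}
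We write $\|\cdot\|_{p,\mu}$ for the norm of $L^p(\Rd,\mu)$, and $\|G(t,s)\|_{p\to q}$ for the operator norm from $L^p(\Rd,\mu_s)$ to $L^q(\Rd,\mu_t)$. The conjugate exponent of $p$ is $p'$. The symbols $B(x,r)$, $\chi_A$ and $\|\cdot\|_{\rm HS}$ stand for an open ball, a characteristic function and the Hilbert--Schmidt norm. The letter $C$ denotes constants which may change from line to line and never depend on $s$, $t$, $x$, $y$ or $f$.

\section{Assumptions, definitions and comparison with the flow}\label{sect-2}

The following conditions on the operators \eqref{A} are in force in Sections \ref{sect-2}--\ref{sect-5}.

\begin{hyp}\label{hyp}
\begin{enumerate}[\rm (i)]
\item The entries of $Q$ and $b$ belong to $C^{\alpha/2,\alpha}_{\rm loc}(I\times\Rd)$ for some $\alpha\in(0,1)$, and are Lipschitz continuous in $x$ on compact subsets of $I\times\Rd$;
\item $Q$ is symmetric, $\eta_0\Id\le Q\le\Lambda\Id$ for some $\eta_0,\Lambda>0$, and $Q(t,\cdot)$ is uniformly continuous, uniformly with respect to $t\in I$;
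\item there is $K\ge0$ such that, for all $t\in I$ and $x,y\in\Rd$,
\begin{equation}\label{onesided}
\langle b(t,x)-b(t,y),x-y\rangle\le K(|x-y|+|x-y|^2);
\end{equation}
\item $\{\mu_t:t\in I\}$ is a tight family of probability measures such that
\begin{equation}\label{inv}
\int_{\Rd}G(t,s)f\,d\mu_t=\int_{\Rd}f\,d\mu_s,\qquad I\ni s<t,\ f\in C_b(\Rd).
\end{equation}
\end{enumerate}
\end{hyp}

Here $G(\cdot,s)f$ is the bounded classical solution of $D_tu=\A(t)u$, $u(s,\cdot)=f$, which exists and is unique by (i)--(iii), see \cite{KLL}. A family as in (iv) exists if $\A(t)\varphi\le a-\gamma\varphi$ for some $a,\gamma>0$ and some positive $\varphi\in C^2(\Rd)$ blowing up at infinity \cite[Thm.~5.4]{KLL}. So the standing assumptions of \cite{AL} imply ours, with $K=0$. Each $\mu_t$ is equivalent to the Lebesgue measure \cite[Prop.~5.2]{KLL}, and \eqref{inv} gives $\|G(t,s)\|_{p\to p}\le1$ for $1\le p\le+\infty$.

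Set $\sigma=(2Q)^{1/2}$, and let $X=X^{t,x}$ and $z$ solve
\begin{gather*}
dX_r=b(t-r,X_r)\,dr+\sigma(t-r,X_r)\,dW_r,\qquad X_0=x,\\
z'(r)=b(t-r,z(r)),\qquad z(0)=x.
\end{gather*}
By \eqref{onesided} neither solution explodes. It\^o's formula gives $(G(t,s)f)(x)=\E f(X^{t,x}_{t-s})$, and we use this equality to define $G(t,s)f$ for bounded or nonnegative Borel functions. The \emph{flow of the drift} is $\Phi_{t,s}x:=z(t-s)$. It satisfies $\Phi_{t,s}=\Phi_{r,s}\circ\Phi_{t,r}$ for $s<r<t$. We measure the size of the flow and the tails of the measures by
\begin{align*}
\Gamma_\delta(r)&=\sup\{|\Phi_{s+\delta,s}x|:s\in I,\ |x|\le r\},&&0<r\le+\infty,\\
V(r)&=-\log\sup_{s\in I}\mu_s(\{|y|\ge r\}),&&r\in\R.
\end{align*}
The function $V$ is finite and nondecreasing, and tends to $+\infty$ by tightness.

\begin{defi}
Consider the condition
\[
\sup_{s\in I}\|G(s+\delta,s)\|_{p\to q}<+\infty\quad\text{for every }\delta>0.
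\]
We call $G(t,s)$ ``supercontractive'' if it holds whenever $1<p<q<+\infty$, ``ultrabounded'' if it holds for $q=+\infty$ and all $p>1$, and ``ultracontractive'' if it holds for $q=+\infty$ and $p=1$.
\end{defi}

By contractivity the supremum is nonincreasing in $\delta$. Hence only small values of $\delta$ matter, and these notions agree with those of \cite{AL}.

\begin{lemm}\label{lem-flow}
There are $c_0,C_0>0$ such that, for $s\in I$, $\delta\in(0,1]$ and $t=s+\delta$,
\begin{equation}\label{gauss}
\E\exp\big(c_0\delta^{-1}|X^{t,x}_\delta-\Phi_{t,s}x|^2\big)\le C_0,\qquad x\in\Rd.
\end{equation}
Moreover, for all $r,\rho>0$,
\begin{equation}\label{transport}
\mu_s(\{|y|\ge r+\rho\})\le\mu_t(\{x:|\Phi_{t,s}x|>r\})+C_0e^{-c_0\rho^2/\delta}.
\end{equation}
\end{lemm}

\begin{proof}
Put $Z=X-z$ and $a(r)=\delta^{-1}e^{-(3K+4\Lambda)r/\delta}$. By \eqref{onesided} and the inequality $2|Z|\le1+|Z|^2$, the drift of the process $e^{a|Z|^2}$ is at most
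\[
e^{a|Z|^2}\big[(a'+3Ka+4\Lambda a^2)|Z|^2+(K+2d\Lambda)a\big]\le\delta^{-1}(K+2d\Lambda)e^{a|Z|^2}.
\]
Nonnegative local supermartingales are supermartingales, so \eqref{gauss} holds with $c_0=e^{-3K-4\Lambda}$ and $C_0=e^{K+2d\Lambda}$. If $|\Phi_{t,s}x|\le r$, then \eqref{gauss} gives $\PP(|X^{t,x}_\delta|\ge r+\rho)\le C_0e^{-c_0\rho^2/\delta}$. Integrating with respect to $\mu_t$ we get \eqref{transport}.
\end{proof}

From now on we fix $R_0>0$ with $C_0e^{-c_0R_0^2}\le1/2$, so that
\begin{equation}\label{half}
\PP(|X^{t,x}_{t-s}-\Phi_{t,s}x|<R_0)\ge1/2,\qquad0<t-s\le1,\ x\in\Rd.
\end{equation}

\section{Supercontractivity}\label{sect-3}

The goal of this section is the next theorem.

\begin{thm}\label{thm-super}
The conditions below are equivalent.
\begin{enumerate}[\rm (i)]
\item $G(t,s)$ is supercontractive;
\item $\sup_{s\in I}\|\varphi_\lambda\|_{1,\mu_s}<+\infty$ for all $\lambda>0$;
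\item $\Gamma_\delta(r)=o(r)$ as $r\to+\infty$, for all $\delta\in(0,1]$.
\end{enumerate}
\end{thm}

\subsection{A Harnack type estimate}
The pointwise gradient estimate used in \cite{AL} is not available here. A H\"older estimate will be enough. We obtain it with the coupling of \cite{PW}.

\begin{lemm}\label{lem-holder}
For $0<t-s\le1$, $f\in C_b(\Rd)$ and $x,y\in\Rd$,
\[
|(G(t,s)f)(x)-(G(t,s)f)(y)|\le C(t-s)^{-1}\|f\|_\infty|x-y|^{1/2}.
\]
\end{lemm}

\begin{proof}
Let $\delta=t-s$ and $\sigma_0=(2Q-\eta_0\Id)^{1/2}$. As $2Q-\eta_0\Id\ge\eta_0\Id$, the matrix $\sigma_0$ has the same continuity properties as $Q$. Choose $\rho_0\in(0,1]$ such that
\[
2K(|x-y|+|x-y|^2)+\|\sigma_0(\cdot,x)-\sigma_0(\cdot,y)\|_{\rm HS}^2\le\eta_0\quad\text{in $I$, if }|x-y|\le\rho_0.
\]
We may assume that $0<|x-y|<\rho_0$. With independent Brownian motions $B$ and $W$, and with coefficients evaluated at time $t-r$, we solve
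\begin{align*}
dX&=b(X)\,dr+\sqrt{\eta_0}\,dB+\sigma_0(X)\,dW,&&X_0=x,\\
dY&=b(Y)\,dr+\sqrt{\eta_0}\,(\Id-2e\otimes e)\,dB+\sigma_0(Y)\,dW,&&Y_0=y,
\end{align*}
where $\rho=|X-Y|$ and $e=(X-Y)/\rho$. We stop at the minimum $T$ between $\delta$ and the exit time of $\rho$ from $(0,\rho_0)$.

The drift of $\rho$ is at most $\eta_0/(2\rho)$, and its quadratic variation grows at rate at least $4\eta_0$. Hence the drift of $\sqrt\rho$ is at most $-\frac14\eta_0\rho^{-3/2}\le-\frac14\eta_0$, so that $\E\sqrt{\rho_T}+\frac14\eta_0\E T\le|x-y|^{1/2}$. It follows that
\[
\PP(X_T\ne Y_T)\le\PP(\rho_T=\rho_0)+\PP(T=\delta)\le\Big(\frac1{\sqrt{\rho_0}}+\frac4{\eta_0\delta}\Big)|x-y|^{1/2}.
\]
If $u(r,\cdot)=G(t-r,s)f$, then $u(r,X_r)$ and $u(r,Y_r)$ are bounded martingales up to time $T$. Therefore $|u(0,x)-u(0,y)|\le2\|f\|_\infty\PP(X_T\ne Y_T)$.
\end{proof}

\begin{prop}\label{prop-harnack}
There is $p_0>1$ such that, for every Borel function $f\ge0$, $x,y\in\Rd$ and $0<t-s\le1$,
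\begin{equation}\label{harnack}
\big((G(t,s)f)(x)\big)^{p_0}\le(G(t,s)f^{p_0})(y)\exp\Big(C\,\frac{1+|x-y|^2}{t-s}\Big).
\end{equation}
\end{prop}

\begin{proof}
Let $\delta=(t-s)/2$ and $D=(1+|x-y|^2)/\delta$. We steer one process towards the other as in \cite{W11}, but we do not make them meet. The remaining gap is handled by Lemma \ref{lem-holder}.

{\em Step 1.} Fix $\varepsilon\in(0,\delta]$, and set $\tau(r)=\delta+\varepsilon-r\le1$ and $N=1+2K$. Let $X=X^{t,x}$ and let $Y$ solve, on $[0,\delta]$ and with the same Brownian motion,
\[
dY=b(t-r,Y)\,dr+\sigma(t-r,Y)\,dW+N\tau^{-1}(X-Y)\,dr,\qquad Y_0=y.
\]
Put $Z=X-Y$ and $C_1=K+2d\Lambda$. The difference of two values of $\sigma$ has operator norm at most $\sqrt{2\Lambda}$. So It\^o's formula gives
\[
d\frac{|Z|^2}{\tau}\le\Big((1+3K-2N)\frac{|Z|^2}{\tau^2}+\frac{C_1}\tau\Big)dr+dM,\qquad d\langle M\rangle\le8\Lambda\frac{|Z|^2}{\tau^2}\,dr,
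\]
for a local martingale $M$ with $M_0=0$. Writing $S=\int_0^\delta\tau^{-2}|Z|^2dr$ and $A=D+C_1\log(1/\varepsilon)$, we infer that $\varepsilon^{-1}|Z_\delta|^2+S\le A+M_\delta$. Let $\kappa=1/(8\Lambda)$. Since $\E\exp(\kappa M_\delta-\frac12\kappa^2\langle M\rangle_\delta)\le1$, we obtain
\begin{equation}\label{expS}
\E\exp\big(\kappa\varepsilon^{-1}|Z_\delta|^2+\kappa S/2\big)\le e^{\kappa A}.
\end{equation}
In particular $\E|Z_\delta|^2\le\varepsilon A$, by Jensen's inequality.

{\em Step 2.} Let $f$ be continuous with $0\le f\le1$. Set $g=G(t-\delta,s)f$ and $m=(G(t,s)f)(y)$. Define
\[
L_r=\int_0^rN\tau^{-1}\langle\sigma^{-1}Z,dW\rangle,\qquad R=\exp(-L-\langle L\rangle/2),
\]
where $\sigma$ is evaluated along $Y$. By It\^o's formula, $R_r\,(G(t-r,s)f)(Y_r)$ is a nonnegative local martingale. Hence $\E[R_\delta g(Y_\delta)]\le m$.

We have $\langle L\rangle_\delta\le N^2S/(2\eta_0)$. Choose $a>0$ with $(2a^2+a)N^2\le\kappa\eta_0$. The Cauchy--Schwarz inequality and \eqref{expS} yield
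\[
\E R_\delta^{-a}\le\big(\E e^{2aL_\delta-2a^2\langle L\rangle_\delta}\big)^{1/2}\big(\E e^{(2a^2+a)\langle L\rangle_\delta}\big)^{1/2}\le e^{\kappa A/2}.
\]
With $p=1+1/a$, H\"older's inequality and $g^p\le g$ give $\E g(Y_\delta)\le m^{1/p}e^{\kappa A/2}$. Applying Lemma \ref{lem-holder} to $g$, we find
\begin{align*}
(G(t,s)f)(x)=\E g(X_\delta)&\le m^{1/p}e^{\kappa A/2}+C\delta^{-1}(\varepsilon A)^{1/4}\\
&\le e^{CD}\big(m^{1/p}\varepsilon^{-\kappa C_1/2}+\varepsilon^{1/8}\big),
\end{align*}
because $D\ge1/\delta\ge1$. If $m>0$ we take $\varepsilon=\delta m^{1/(p\kappa C_1)}$, and if $m=0$ we let $\varepsilon\to0$. In both cases
\begin{equation}\label{weak}
(G(t,s)f)(x)\le e^{CD}\big((G(t,s)f)(y)\big)^\gamma,
\end{equation}
where $\gamma=\min\{(2p)^{-1},(8p\kappa C_1)^{-1}\}$. Approximating in $L^1$ of the sum of the two transition probabilities, we extend \eqref{weak} to Borel functions with values in $[0,1]$.

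{\em Step 3.} Let $p_0=2/\gamma$. If $f\ge0$ and $(G(t,s)f^{p_0})(y)\le1$, then \eqref{weak} and Chebyshev's inequality give
\[
(G(t,s)f)(x)=\int_0^{+\infty}(G(t,s)\chi_{\{f>\lambda\}})(x)\,d\lambda\le1+e^{CD}\int_1^{+\infty}\lambda^{-2}d\lambda.
\]
By homogeneity, this is \eqref{harnack}.
\end{proof}

\begin{coro}\label{cor-point}
There are $C_*,C_2>0$ such that, for $0<t-s\le1$, $x\in\Rd$ and every Borel function $f\ge0$,
\begin{gather}
(G(t,s)f)(x)\le\exp\Big(C_*\frac{1+|x|^2}{t-s}\Big)\|f\|_{p_0,\mu_s},\label{point}\\
V(|\Phi_{t,s}x|-R_0)\le C_2\,\frac{1+|x|^2}{t-s}.\label{Vflow}
\end{gather}
\end{coro}

\begin{proof}
Choose $R$ such that $\mu_t(B(0,R))\ge1/2$ for all $t$. Integrating \eqref{harnack} over $y\in B(0,R)$ with respect to $\mu_t$, and using \eqref{inv}, we get \eqref{point}. For $f=\chi_{B(\Phi_{t,s}x,R_0)}$ the left side of \eqref{point} is at least $1/2$ by \eqref{half}, while $\|f\|_{p_0,\mu_s}^{p_0}\le\exp(-V(|\Phi_{t,s}x|-R_0))$. This proves \eqref{Vflow}.
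\end{proof}

\subsection{The criterion}

\begin{proof}[Proof of Theorem \ref{thm-super}]
Note that (ii) amounts to $V(r)/r^2\to+\infty$ as $r\to+\infty$.

``(i)$\Rightarrow$(ii)'' Fix $\delta\in(0,1]$, let $t=s+\delta$, and let $N=\sup_s\|G(s+\delta,s)\|_{2\to10}$. By \eqref{half}, we have $G(t,s)\chi_{\{|y|\ge r\}}\ge1/2$ on the set $\{|\Phi_{t,s}x|>r+R_0\}$. The $\mu_t$-measure of this set is therefore at most $(2N)^{10}e^{-5V(r)}$. For $r\ge2R_0$, estimate \eqref{transport} now gives
\[
e^{-V(2r)}\le(2N)^{10}e^{-5V(r)}+C_0e^{-c_0r^2/(4\delta)}.
\]
As $V(r)\to+\infty$, the function $w(r)=V(r)/r^2$ is positive for large $r$ and satisfies
\[
w(2r)\ge\min\{9w(r)/8,\ c_0/(20\delta)\}.
\]
So $w\ge c_0/(20\delta)$ eventually along a geometric progression of ratio $2$. Since $V$ is monotone, $\liminf_{r\to+\infty}w(r)\ge c_0/(80\delta)$. As $\delta$ is arbitrary, (ii) follows.

``(ii)$\Rightarrow$(i)'' By \eqref{point}, $\sup_s\|G(s+\delta,s)\|_{p_0\to q}<+\infty$ for all $q<+\infty$ and $\delta>0$. Take $q=2p_0$ and interpolate with $\|G(t,s)\|_{1\to1}\le1$. We find that, for $1<p\le p_0$, $G(s+\delta,s)$ maps $L^p$ into $L^{\tilde p}$, uniformly in $s$, where $\tilde p'=p'(2p_0)'/p_0'$. The factor $(2p_0)'/p_0'$ is less than $1$. Hence finitely many steps, of arbitrarily small length, lead from any $p>1$ to an exponent not less than $p_0$. One more step leads to any $q<+\infty$.

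``(ii)$\Rightarrow$(iii)'' Suppose that $\Gamma_\delta(r_n)>2\varepsilon r_n$ for some $\varepsilon>0$ and some sequence $r_n\to+\infty$. Then \eqref{Vflow} gives $V(\varepsilon r_n)\le C_2(1+r_n^2)/\delta$ for large $n$, which contradicts (ii).

``(iii)$\Rightarrow$(ii)'' For large $r$ we have $\Gamma_\delta(2r)\le r/2$, so that \eqref{transport} yields
\[
e^{-V(r)}\le e^{-V(2r)}+C_0e^{-c_0r^2/(4\delta)}.
\]
Iterating, we get $e^{-V(r)}\le C_0\sum_{k\ge0}\exp(-c_04^{k-1}r^2/\delta)$. Thus $\liminf_{r\to+\infty}V(r)/r^2\ge c_0/(4\delta)$ for all $\delta\in(0,1]$.
\end{proof}

\begin{rmk}
If $|x|^{-2}\langle b(t,x),x\rangle\to-\infty$ as $|x|\to+\infty$, uniformly in $t$, then for every $k$ we have $\Gamma_\delta(r)\le e^{-k\delta}r$ for large $r$. So $G(t,s)$ is supercontractive, and the logarithm in the first condition of \eqref{old} can be replaced by any function tending to $+\infty$. Under the assumptions of \cite{AL}, Theorem \ref{thm-super} and \cite[Thm.~3.1]{AL} show that (iii) is also necessary and sufficient for \eqref{LSI}.
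\end{rmk}

\section{Ultraboundedness}\label{sect-4}

For ultraboundedness the flow has to come down from infinity instantaneously.

\begin{thm}\label{thm-ub}
The conditions below are equivalent.
\begin{enumerate}[\rm (i)]
\item $G(t,s)$ is ultrabounded;
\item $\sup_{t-s\ge\delta}\|G(t,s)\varphi_\lambda\|_\infty<+\infty$ for all $\delta,\lambda>0$;
\item for every $\delta\in(0,1]$ there are $R,c>0$ such that $G(s+\delta,s)\chi_{B(0,R)}\ge c$ in $\Rd$ for all $s\in I$;
\item $\Gamma_\delta(+\infty)<+\infty$ for all $\delta\in(0,1]$.
\end{enumerate}
\end{thm}

\begin{proof}
``(i)$\Rightarrow$(ii)'' By Theorem \ref{thm-super}, $\sup_s\|\varphi_\lambda\|_{2,\mu_s}<+\infty$. So the continuous functions $G(t,s)\min\{\varphi_\lambda,n\}$ are bounded uniformly in $n$ and in $t-s\ge\delta$. It remains to let $n\to+\infty$.

``(ii)$\Rightarrow$(iii)'' This is Chebyshev's inequality.

``(iii)$\Rightarrow$(iv)'' Choose $\rho$ with $C_0e^{-c_0\rho^2}<c$, and let $t=s+\delta$. By \eqref{gauss}, the events $\{|X^{t,x}_\delta|<R\}$ and $\{|X^{t,x}_\delta-\Phi_{t,s}x|<\rho\}$ intersect. Hence $|\Phi_{t,s}x|\le R+\rho$.

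``(iv)$\Rightarrow$(ii)'' Let $\delta'=\min\{1,\delta,c_0/(2\lambda)\}$. By \eqref{gauss},
\[
G(s+\delta',s)\varphi_\lambda\le C_0\exp\big(2\lambda\Gamma_{\delta'}(+\infty)^2\big),
\]
and this bound is preserved by $G(t,s+\delta')$.

``(iv)$\Rightarrow$(i)'' By \eqref{point}, for $\delta\in(0,1]$,
\[
|G(s+2\delta,s)f|\le e^{C_*/\delta}\|f\|_{p_0,\mu_s}\,G(s+2\delta,s+\delta)\varphi_{C_*/\delta}.
\]
Since (ii) holds, this is the required estimate for $p=p_0$. Moreover, (iv) and Theorem \ref{thm-super} imply supercontractivity, which takes care of every $p>1$.
\end{proof}

\begin{rmk}\label{rmk-pert}
If $b$ satisfies \eqref{onesided} and $\tilde b-b$ is bounded, then Gronwall's lemma shows that the flows of $b$ and $\tilde b$ stay at bounded distance for $t-s\le1$. So, within the class of Hypotheses \ref{hyp}, supercontractivity and ultraboundedness are affected neither by a change of $Q$ nor by a bounded change of $b$.
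\end{rmk}

\section{Ultracontractivity}\label{sect-5}

\subsection{The criterion}
For a Borel function $\psi\ge0$, let $G^*(t,s)\psi$ be the function with values in $[0,+\infty]$ defined, almost everywhere, by
\[
\int_{\Rd}(G^*(t,s)\psi)f\,d\mu_s=\int_{\Rd}\psi\,G(t,s)f\,d\mu_t\qquad\text{for all Borel }f\ge0.
\]
The drift of this adjoint evolution involves the unknown densities of the measures $\mu_t$, and we have no reason to expect it to satisfy \eqref{onesided}. So Theorem \ref{thm-ub} does not apply to it. Still, the following result holds.

\begin{thm}\label{thm-uc}
The conditions below are equivalent.
\begin{enumerate}[\rm (i)]
\item $G(t,s)$ is ultracontractive;
\item for every $\delta\in(0,1]$ we have $\Gamma_\delta(+\infty)<+\infty$, and there is $\lambda>0$ such that
\begin{equation}\label{adjoint}
M:=\sup_{t-s\ge\delta}\|G^*(t,s)\varphi_\lambda\|_\infty<+\infty.
\end{equation}
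\end{enumerate}
In this case \eqref{adjoint} holds for all $\lambda>0$.
\end{thm}

\begin{proof}
``(i)$\Rightarrow$(ii)'' We have $\|G^*(t,s)\varphi_\lambda\|_\infty\le\|G(t,s)\|_{1\to\infty}\|\varphi_\lambda\|_{1,\mu_t}$. So Theorems \ref{thm-super} and \ref{thm-ub} give (ii), as well as the last assertion.

``(ii)$\Rightarrow$(i)'' Fix $\delta\in(0,1]$, $s\in I$, and $f\in C_b(\Rd)$ with $\inf f>0$ and $\|f\|_{1,\mu_s}=1$. For $n\ge0$ set
\[
t_n=s+\delta+\frac\delta{n+1},\qquad\delta_n=t_n-t_{n+1},\qquad u_n=G(t_n,s)f.
\]
Then $\inf f\le u_n\le\sup f$ and $\|u_n\|_{1,\mu_{t_n}}=1$. The formula
\[
P_ng=u_n^{-1}\,G(t_n,t_{n+1})(u_{n+1}g)
\]
defines Markov operators, and $u_0P_0\cdots P_{n-1}g=G(t_0,t_n)(u_ng)$.

Let $\theta=1-1/p_0$ and $\psi(x)=1+|x|^2$. Estimate \eqref{point}, applied to $u_{n+1}^{1/p_0}$, reads $u_nP_n(u_{n+1}^{-\theta})\le\exp(C_*\psi/\delta_n)$. By Jensen's inequality,
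\[
\log u_n\le\theta P_n\log u_{n+1}+C_*\delta_n^{-1}\psi.
\]
We iterate this inequality. Since $\theta^n\|\log u_n\|_\infty\to0$, we get
\[
\log u_0\le\sum_{n\ge0}w_nP_0\cdots P_{n-1}\psi,\qquad w_n=C_*\theta^n\delta_n^{-1}.
\]
The sum $w=\sum_nw_n$ is finite and depends neither on $s$ nor on $f$. Two more applications of Jensen's inequality give
\[
u_0^{\lambda/w}\le e^\lambda\sum_{n\ge0}\frac{w_n}w\,P_0\cdots P_{n-1}\varphi_\lambda.
\]
Multiplying by $u_0$, and using \eqref{inv} and \eqref{adjoint}, we conclude that
\[
\int_{\Rd}u_0^{1+\lambda/w}d\mu_{t_0}\le e^\lambda\sum_{n\ge0}\frac{w_n}w\int_{\Rd}\varphi_\lambda\,G(t_n,s)f\,d\mu_{t_n}\le e^\lambda M.
\]
By positivity and density, $G(s+2\delta,s)$ maps $L^1$ into $L^{1+\lambda/w}$, uniformly in $s$. By Theorem \ref{thm-ub}, $G(s+3\delta,s+2\delta)$ maps the latter space into $L^\infty$, again uniformly in $s$.
\end{proof}

\subsection{An integral test}
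Supercontractivity means that $r^2/V(r)\to0$. A Dini type version of this condition gives ultracontractivity.

\begin{thm}\label{thm-test}
If $\displaystyle\int_0^{+\infty}\frac{r\,dr}{1+V(r)}<+\infty$, then $G(t,s)$ is ultracontractive.
\end{thm}

\begin{proof}
Fix $\delta\in(0,1]$. We first check ultraboundedness, and then we estimate $\|G(s+\delta,s)\|_{1\to2}$.

{\em Step 1.} As $V$ is monotone, the numbers $\varepsilon_k=2C_2(1+4^{k+2})/V(2^k)$, defined for large $k$, are summable. Choose $k_0$ with $2^{k_0}\ge R_0$ and $\sum_{k\ge k_0}\varepsilon_k\le\delta$. If $k\ge k_0$, $\varepsilon_k\le t-s\le1$ and $|x|\le2^{k+2}$, then \eqref{Vflow} gives $V(|\Phi_{t,s}x|-R_0)<V(2^k)$. Hence $|\Phi_{t,s}x|\le2^{k+1}$. Given any $x$, we use this fact for $k=n,n-1,\dots,k_0$, with $n$ large, and we lengthen the last step so that the total time is $\delta$. We find $\Gamma_\delta(+\infty)\le2^{k_0+1}$. So $G(t,s)$ is ultrabounded by Theorem \ref{thm-ub}.

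{\em Step 2.} Let $\theta=1-1/p_0$, fix $\kappa\in(\theta,1)$, and set
\[
M_n=\kappa^{-n},\qquad r_n=1+\sup\{r:V(r)<4M_n\},\qquad\delta_n=\frac{C_*(1+r_n^2)}{(\kappa-\theta)M_n}.
\]
Then $V(r_n)\ge4M_n$. The sequence $(\delta_n)$ is summable, because
\[
\sum_{n\ge0}\frac{(r_n-1)^2}{M_n}=\int_0^{+\infty}2r\sum_{n:\,4M_n>V(r)}\frac1{M_n}\,dr\le C\int_0^{+\infty}\frac{r\,dr}{1+V(r)}.
\]
Choose $N\ge1$ with $\sum_{n\ge N}\delta_n\le\delta$.

Let $n\ge N$ and $s\in I$, and suppose that $0\le g\le e^{M_n}$ and $\|g\|_{1,\mu_s}\le1$. Then $\|g\|_{p_0,\mu_s}\le e^{\theta M_n}$. Split $G(s+\delta_n,s)g=g_1+g_2$, where $g_1$ and $g_2$ are its parts inside and outside $B(0,r_n)$. By \eqref{point} and the choice of $r_n$,
\[
0\le g_1\le e^{\kappa M_n}=e^{M_{n-1}},\qquad\|g_1\|_{1,\mu_{s+\delta_n}}\le1,\qquad\|g_2\|_{2,\mu_{s+\delta_n}}\le e^{M_n-2M_n}.
\]
So $g_1$ satisfies the same assumptions as $g$, with $n-1$ in place of $n$.

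Now let $f\ge0$ be bounded, with $\|f\|_{1,\mu_s}\le1$. We start from some $n\ge N$ with $f\le e^{M_n}$ and repeat the splitting down to the index $N$. The remainders are controlled by contractivity in $L^2$. This gives
\[
\|G(s+\delta,s)f\|_{2,\mu_{s+\delta}}\le e^{M_{N-1}}+\sum_{n\ge N}e^{-M_n},
\]
a bound independent of $f$ and $s$. Together with Step 1, it proves the theorem.
\end{proof}

\begin{coro}\label{cor-osgood}
Let $R>0$ and let $h:[R,+\infty)\to(0,+\infty)$ be continuous.
\begin{enumerate}[\rm (i)]
\item If \eqref{osgood} holds, then $G(t,s)$ is ultracontractive.
\item If $\langle b(t,x),x\rangle\ge-|x|h(|x|)$ for $t\in I$ and $|x|\ge R$, and $1/h$ is not integrable, then $G(t,s)$ is not ultrabounded.
\end{enumerate}
\end{coro}

\begin{proof}
(i) The numbers $\tau_j=\int_{2^{j-1}}^{2^{j+1}}dr/h(r)$, defined for large $j$, are summable. Along the flow we have $|z|'\le-h(|z|)$ when $|z|\ge R$. Hence $\Gamma_{\tau_j}(2^{j+1})\le2^{j-1}$ for large $j$, and \eqref{transport} yields
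\[
e^{-V(2^j)}\le e^{-V(2^{j+1})}+C_0\exp(-c_04^{j-1}/\tau_j).
\]
The numbers $\sigma_k=\sum_{j\ge k}2^{k-j}\tau_j$ are summable too, and $\tau_j\le2^{j-k}\sigma_k$ for $j\ge k$. Setting $a_k=c_04^{k-1}/\sigma_k$ and summing over $j\ge k$, we get
\[
e^{-V(2^k)}\le C_0\sum_{i\ge0}\exp(-2^ia_k).
\]
As $a_k\to+\infty$, we have $V(2^k)\ge a_k/2$ for large $k$. So the series with general term $4^k/V(2^k)$ converges, and Theorem \ref{thm-test} applies.

(ii) The function $H(r)=\int_R^rd\rho/h(\rho)$ is unbounded, and $H(|z|)$ decreases at rate at most $1$ along the flow. Hence $\Gamma_\delta(+\infty)=+\infty$, and we conclude by Theorem \ref{thm-ub}.
\end{proof}

\begin{rmk}
Suppose that, for large $|x|$, $-\langle b(t,x),x\rangle$ lies between two positive multiples of $|x|h(|x|)$. Then ultracontractivity, ultraboundedness and the integrability of $1/h$ are equivalent. For instance, if $h(r)=r\log r\,(\log\log r)^\alpha$, they hold exactly when $\alpha>1$.
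\end{rmk}

\section{Two counterexamples}\label{sect-6}

\subsection{Ultraboundedness does not imply ultracontractivity}

\begin{thm}\label{thm-ex1}
Let $d=2$ and $\eta\in(0,1/2]$. There exist a smooth uniformly convex function $U$, smooth vector fields $b_\pm$ with $b_\pm(0)=0$ and $\langle\nabla b_\pm\xi,\xi\rangle\le-|\xi|^2/2$, and a smooth Lipschitz continuous symmetric matrix $Q$ with $\|Q-\Id\|\le\eta$, having the following properties. The probability measure $\mu$ proportional to $e^{-U}dx$ is invariant for the semigroups $T_\pm(t)$ and $T_Q(t)$ of
\[
\A_\pm=\Delta+\langle b_\pm,\nabla\rangle,\qquad\A_Q=\Tr(QD^2)+\langle b_+,\nabla\rangle,
\]
and
\begin{enumerate}[\rm (i)]
\item $T_+(t)$ is ultrabounded but not ultracontractive;
\item $T_-(t)$ is the adjoint of $T_+(t)$, and it is not ultrabounded;
\item $T_Q(t)$ is ultracontractive.
\end{enumerate}
\end{thm}

The potential will have narrow valleys, along which the flow is slow, in a sequence of concentric shells. Between the shells we add a rotation. In one sense the rotation sends a trajectory through all the valleys. In the opposite sense it prevents any trajectory from being delayed more than once.

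We begin with a single shell. Put $\epsilon=\pi/24$, $\ell=2/\sin\epsilon$ and $L_0=6\ell$. Let $S$ be the closed $1$-neighbourhood of the halfline $[0,+\infty)\times\{0\}$. Fix a smooth convex function $\omega$ with $\omega(r)=|r|$ for $|r|\ge1$. For $L\ge L_0$ define
\[
F_L=\tfrac12\big(f_1+f_2+\omega(f_1-f_2)\big),\qquad f_1(z)=\tfrac12\dist(z,S)^2,\quad f_2(z)=|z|^2-2L^2.
\]
This regularized maximum is convex and has a Lipschitz continuous gradient, which is a convex combination of $\nabla f_1$ and $\nabla f_2$. It equals $f_1$ for $|z|\le L$, so it vanishes for $|z|\le1$, and it equals $f_2$ for $|z|\ge3L$.

\begin{lemm}\label{lem-shell}
Let $m>0$ and let $z'=-m(z+(\log L)\nabla F_L(z))$. Then $|z|'\le-m|z|$. Suppose that $z$ crosses the shell $\{1\le|z|\le3L\}$ in time $\tau$, entering with argument $\psi_{\rm in}$ and leaving with argument $\psi_{\rm out}$, both in $(-\pi,\pi]$. Then:
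\begin{enumerate}[\rm (a)]
\item if $\psi_{\rm in}=0$, then $\psi_{\rm out}=0$ and $\tau\ge m^{-1}\log L$;
\item if $|\psi_{\rm in}|\ge\pi/2$, then $\psi_{\rm out}=\psi_{\rm in}$;
\item if $|\psi_{\rm in}|\le\pi/3$ or $\tau>m^{-1}\log(3L_0)$, then $|\psi_{\rm out}|\le\epsilon$.
\end{enumerate}
\end{lemm}

\begin{proof}
The vector $\nabla f_1(z)$ is a nonnegative multiple of $z$ if $z_1\le0$, and of $(0,z_2)$ if $z_1\ge0$. So the equation has the form $z_i'=-a_i(z)z_i$ with $m\le a_1\le a_2$. Moreover $a_1=a_2$ if $z_1\le0$, and $a_1=m$ if $z_1>0$ and $|z|\le L$. This proves the first assertion, (a) and (b), and shows that $|\arg z|$ is nonincreasing.

To prove (c), shift time so that $|z(0)|=L$. Since $S$ is convex and contains $0$, for positive times $D=\dist(z,S)$ satisfies $D'\le-m(\log L)D$. Hence $D(1/m)\le1$. If $|z(1/m)|>\ell$, it follows that $|\arg z(1/m)|\le\epsilon$, and so $|\psi_{\rm out}|\le\epsilon$. It remains to exclude that $|z(1/m)|\le\ell$. In that case
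\[
m\tau\le\log3+1+\log\ell\le\log(3L_0).
\]
Moreover $|\psi_{\rm in}|>\pi/3$, for otherwise $z_1(0)\ge L/2$ and $z_1(1/m)\ge L/(2e)>\ell$. So neither assumption in (c) would hold.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-ex1}]
{\em Step 1: construction.} Define $\vartheta_k$ by $2\vartheta_k=-\pi/4$ for odd $k$, and $2\vartheta_k=\pi/2+\epsilon$ for even $k$. For $T$ large enough, choose $g_k\in C_c^\infty((1,T-1))$, depending only on the parity of $k$, with $\int g_k=\vartheta_k$ and $|g_k|,|g_k'|\le\eta$. Starting from $m_1=\rho_1=1$ and $\theta_1=0$, put
\begin{gather*}
L_k=L_0\quad(k\text{ odd}),\qquad L_k=\max\{L_0,e^{m_k/k}\}\quad(k\text{ even}),\\
m_{k+1}=m_k(1+2\log L_k),\qquad\rho_{k+1}=3L_ke^T\rho_k,\qquad\theta_{k+1}=\theta_k+\vartheta_k.
\end{gather*}
Note that $m_{k+1}\ge2m_k$ and $m_k^{-1}\log(3L_k)\to0$. Denote by $\mathcal R_\theta$ the rotation by the angle $\theta$, let $J=\mathcal R_{\pi/2}$, and define
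\[
U_0(x)=\frac{|x|^2}2+\sum_{k\ge1}m_k(\log L_k)\rho_k^2\,F_{L_k}(\rho_k^{-1}\mathcal R_{-\theta_k}x).
\]
The sum is locally finite. In the shell $N_k=\{\rho_k\le|x|\le3L_k\rho_k\}$, the equation $x'=-\nabla U_0(x)$ is that of Lemma \ref{lem-shell} for $z=\rho_k^{-1}\mathcal R_{-\theta_k}x$, with $m=m_k$ and $L=L_k$. In the annulus $A_k=\{3L_k\rho_k<|x|<\rho_{k+1}\}$ we have $\nabla U_0(x)=m_{k+1}x$. We set
\[
g(x)=g_k\Big(\log\frac{|x|}{3L_k\rho_k}\Big),\qquad v(x)=m_{k+1}g(x)Jx,\qquad x\in A_k,
\]
and $g=0$, $v=0$ outside these annuli.

Let $U$ be obtained from $U_0$ by convolving the $k$-th term of the sum with a radial mollifier supported in $B(0,1/2)$, so concentrated that the gradient of this term changes by at most $2^{-k}$. Then $U$ is smooth, $D^2U\ge\Id$, $\nabla U(0)=0$ and $|\nabla U-\nabla U_0|\le1$. Moreover $\nabla U(x)=m_{k+1}x$ near $A_k\cap\operatorname{supp}g$. We define
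\[
b_\pm=-\nabla U\pm v.
\]
In $A_k$ we have $|\langle\nabla v\,\xi,\xi\rangle|=m_{k+1}|\langle\nabla g,\xi\rangle\langle Jx,\xi\rangle|\le m_{k+1}|\xi|^2/2$. This gives the stated dissipativity of $b_\pm$.

Since $\dv(e^{-U}v)=0$, the operators $\A_\pm$ are formally adjoint in $L^2(\R^2,\mu)$. Their Dirichlet semigroups in balls are then adjoint, and they increase to $T_\pm(t)$ because there is no explosion. So $T_-(t)=T_+(t)^*$, and $\mu$ is invariant since $T_\pm(t)1=1$.

{\em Step 2: the two flows.} By Remark \ref{rmk-pert} it is enough to study the flows of $-\nabla U_0\pm v$, along which $|x|$ decreases. A trajectory crosses $A_k$ in time $T/m_{k+1}$, while its argument changes by $\pm\vartheta_k$. In each shell $N_k$ we measure arguments from the direction $\theta_k$. Thus a trajectory leaving $N_{k+1}$ with argument $\psi$ enters $N_k$ with argument $\psi+2\vartheta_k$ in the case of the sign $+$, and with argument $\psi$ in the case of the sign $-$.

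For the sign $-$, take the trajectory entering $N_n$ with argument $0$. By Lemma \ref{lem-shell}(a), it enters every $N_k$, $k\le n$, with argument $0$, and it stays there for a time at least $1/k$ if $k$ is even. Since $n$ is arbitrary and the harmonic series diverges, $\Gamma_\delta(+\infty)=+\infty$. By Theorem \ref{thm-ub}, $T_-(t)$ is not ultrabounded. By duality, $T_+(t)$ is not ultracontractive.

For the sign $+$, call a complete crossing of $N_k$ \emph{slow} if it lasts more than $m_k^{-1}\log(3L_0)$. This is only possible for even $k$. Let $\Sigma=[-\epsilon,\pi/2+2\epsilon]$. By Lemma \ref{lem-shell}(c), a slow crossing ends with argument in $\Sigma$.

Suppose now that a trajectory leaves an even shell with argument in $\Sigma$. It enters the next shell, which is odd, with argument in $\Sigma-\pi/4\subset[-\pi/3,\pi/3]$, and by (c) it leaves with argument in $[-\epsilon,\epsilon]$. So it enters the next even shell with argument in $[\pi/2,\pi/2+2\epsilon]$. By (b) and (c), that crossing is not slow and ends with argument in $\Sigma$ again. Hence every trajectory makes at most one slow crossing.

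Taking into account also a possible incomplete crossing at the start, we see that every trajectory reaches $\{|x|\le\rho_n\}$ within the time
\[
\sum_{k\ge n}\frac{T+\log(3L_0)}{m_k}+2\sup_{k\ge n}\frac{\log(3L_k)}{m_k}.
\]
This tends to $0$ as $n\to+\infty$. So $\Gamma_\delta(+\infty)<+\infty$ for all $\delta$, and $T_+(t)$ is ultrabounded.

{\em Step 3: the matrix $Q$.} With $e=x/|x|$, put
\[
Q=\Id-g\,(e\otimes Je+Je\otimes e).
\]
Then $Q$ is smooth and Lipschitz continuous, $\|Q-\Id\|\le\eta$, and $Q\nabla U=\nabla U-v=-b_+$. Regarding $g$ as a function of $r=|x|$, we have $\dv Q=-(D_rg+2g/r)Je$. This field is bounded, and $\dv(e^{-U}\dv Q)=0$. Since
\[
\A_Q\zeta=e^U\dv(e^{-U}Q\nabla\zeta)-\langle\dv Q,\nabla\zeta\rangle,
\]
the formal adjoint of $\A_Q$ in $L^2(\R^2,\mu)$ is $\Tr(QD^2)+\langle b_++2\dv Q,\nabla\rangle$. As in Step 1, the two semigroups are adjoint and $\mu$ is invariant for both. Both operators satisfy Hypotheses \ref{hyp}, and their drifts are bounded perturbations of $b_+$. By Theorem \ref{thm-ub} and Remark \ref{rmk-pert}, $T_Q(t)$ and its adjoint are ultrabounded. So $T_Q(t)$ maps $L^1$ into $L^2$ and $L^2$ into $L^\infty$ for all $t>0$, which gives (iii).
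\end{proof}

\begin{rmk}
The semigroups $T_+(t)$ and $T_-(t)$ show that neither half of condition (ii) in Theorem \ref{thm-uc} can be omitted. They also show that ultraboundedness, unlike supercontractivity, is not a property of the measures alone. Comparing $T_+(t)$ with $T_Q(t)$, we see that no condition involving only the drift and the measures can characterize ultracontractivity under Hypotheses \ref{hyp}. In particular, the condition in Theorem \ref{thm-test} is not necessary.
\end{rmk}

\subsection{Failure of the logarithmic Sobolev inequalities}
Finally, we show why \eqref{LSI} is missing from Theorem \ref{thm-super}.

\begin{thm}\label{thm-ex2}
Let $d=1$ and $I=(0,+\infty)$. There are smooth coefficients $q$ and $b$ satisfying Hypotheses \ref{hyp}, with $|D_xq|\le1$, $D_xb\le-1$ and $b(\cdot,0)=0$, such that $G(t,s)$ is ultrabounded, but for no $\beta>0$ the inequality
\begin{equation}\label{defective}
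\int_\R f^2\log\frac{|f|}{\|f\|_{2,\nu}}\,d\nu\le\|f'\|_{2,\nu}^2+\beta\|f\|_{2,\nu}^2,\qquad f\in C_b^1(\R),
\end{equation}
holds for all the measures $\nu=\mu_s$, $s\in I$.
\end{thm}

\begin{proof}
We first build a transition probability with an almost flat stretch far out in its tail, and then we make it appear among the measures $\mu_s$.

{\em Step 1.} Fix $\delta\in(0,1/4]$ and $\beta>0$, and let $h=10^{-4}\delta$ and $\gamma(r)=1-(1-r)^2$. Take an even function $\zeta\in C_c^\infty(\R)$, nonincreasing in $[0,+\infty)$, with $\zeta(0)=1$. For $\omega\in H^1(0,1)$ with $\omega(0)=0$, set
\[
a_j(r,y)=1+\zeta(j(y-\gamma(r))),\qquad\mathcal I_j(\omega)=\frac12\int_0^1\frac{\omega'(r)^2}{a_j(r,\omega(r))}\,dr.
\]
Then $\mathcal I_j(\gamma)=\frac14\int_0^1\gamma'^2=\frac13$. As $j\to+\infty$, $\mathcal I_j(\omega)$ increases to
\[
\mathcal I_\infty(\omega)=\frac14\int_{\{\omega=\gamma\}}\gamma'^2\,dr+\frac12\int_{\{\omega\ne\gamma\}}\omega'^2\,dr.
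\]
Suppose that $\omega(1)\ge1-h$. If $E$ is a component of $\{\omega\ne\gamma\}$ with $\omega=\gamma$ at both ends, then
\[
\frac12\int_E\omega'^2\ge\frac1{2|E|}\Big(\int_E\gamma'\Big)^2\ge\frac14\int_E\gamma'^2,
\]
because $\gamma'$ is affine and nonnegative. The only other possible component has the form $E=(1-l,1]$, and for it
\[
\frac12\int_E\omega'^2\ge\frac{(l^2-h)_+^2}{2l}\ge\frac{l^3}2-hl\ge\frac{l^3}3-\frac{2\sqrt2}3h^{3/2}=\frac14\int_E\gamma'^2-\frac{2\sqrt2}3h^{3/2}.
\]
So $\mathcal I_\infty(\omega)\ge\frac13-\frac{2\sqrt2}3h^{3/2}$. The functionals $\mathcal I_j$ are increasing in $j$, coercive and weakly lower semicontinuous in $H^1$. We can therefore fix $j$ such that
\[
\inf\{\mathcal I_j(\omega):\omega(1)\ge1-h\}>\tfrac13-h^{3/2}.
\]

Let $dY=n^{-1}a_j(r,Y)^{1/2}dW$, $Y_0=0$, and put $F(y)=\PP(Y_1>y)$. By the Freidlin--Wentzell theorem \cite[Thm.~5.6.7]{DZ}, with time as an additional coordinate, the paths of $Y$ satisfy the large deviation principle with speed $n^2$ and rate function $\mathcal I_j$. So, for large $n$,
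\begin{equation}\label{ldp}
F(1-h)\le e^{-n^2(1/3-h^{3/2})},\qquad F(1-h/2)\ge e^{-n^2(1/3+h^{3/2})}.
\end{equation}

{\em Step 2.} The process $X_r=n\sqrt\delta\,e^{-r}Y_{r/\delta}$ solves $dX=-X\,dr+(2\tilde q(r,X))^{1/2}d\tilde W$, $X_0=0$, for a Brownian motion $\tilde W$, where
\[
\tilde q(r,x)=\tfrac12e^{-2r}a_j\big(r/\delta,\ e^rx/(n\sqrt\delta)\big).
\]
For $|r|\le1$ and large $n$ we have $e^{-2}/2\le\tilde q\le e^2$ and $|D_x\tilde q|\le1$. We claim that, for large $n$, the law of $X_\delta$ violates \eqref{defective}.

Suppose that it does not. Then the law of $Y_1$ satisfies \eqref{defective} with the factor $2/(n^2\delta)$ in front of the gradient term. Let $y\ge1-h$ and $w=16/(n^2\sqrt\delta)$. Take $f$ increasing from $0$ to $1$ on $[y,y+w]$ and constant on each side, with $|f'|\le2/w$. By Jensen's inequality, the entropy term is at least $\frac12\log(1/F(y))\,\E f(Y_1)^2$. By \eqref{ldp}, $\frac12\log(1/F(y))-\beta\ge n^2/8$ for large $n$. Therefore
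\[
\frac{n^2}8F(y+w)\le\frac{8F(y)}{n^2\delta w^2},\qquad\text{that is,}\qquad F(y+w)\le\frac14F(y).
\]
Iterating, we get $F(1-h/2)\le F(1-h)\exp(1-n^2h\sqrt\delta/32)$. This contradicts \eqref{ldp} for large $n$, since $\sqrt\delta/32>2\sqrt h$.

{\em Step 3.} For each $m\ge1$, let $\tilde q_m$ be the coefficient given by Step 2 for $\delta=\delta_m=1/(4m)$ and $\beta=m$, and let $\nu_m$ be the corresponding law of $X_{\delta_m}$. Put $q(t,x)=\tilde q_m(m+\delta_m-t,x)$ for $t\in[m,m+\delta_m]$. Using cut-off functions in time, we join these pieces to the constant $1/2$, keeping the bounds on $q$ and $D_xq$.

Let $b(t,x)=-x-k(t)x^3$. Here $k$ is smooth and positive, $k\ge1$ outside the intervals $[m-\delta_m,m+\delta_m]$, and
\[
k=\lambda_m\ \text{ in }[m+\delta_m,m+\tfrac12],\qquad k=\lambda_m^{-1}\ \text{ in }[m,m+\delta_m-\lambda_m^{-2}],
\]
for large numbers $\lambda_m$ to be chosen. The function $1+x^2$ is a Lyapunov function, so Hypotheses \ref{hyp} hold. As $\delta_m\to0$, we have $\inf_s\int_s^{s+\delta}k>0$ for every $\delta>0$. Since $|\Phi_{t,s}x|^2\le(2\int_s^tk)^{-1}$, Theorem \ref{thm-ub} shows that $G(t,s)$ is ultrabounded.

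The second moment $M$ of the diffusion satisfies $M'\le-2kM^2+2e^2$. Hence the second moment of $\mu_{m+\delta_m-\lambda_m^{-2}}$ is at most $C\lambda_m^{-1/2}$, whatever the values of $k$ after time $m+\frac12$. In the remaining interval the drift is $-x-x^3/\lambda_m$. By continuous dependence on the data and on the coefficients, $\mu_m$ converges weakly to $\nu_m$ as $\lambda_m\to+\infty$, uniformly with respect to the other choices. For fixed $f\in C^1_b(\R)$, all the terms in \eqref{defective} are weakly continuous in $\nu$. So we can choose $\lambda_m$ in such a way that $\mu_m$ violates \eqref{defective} with $\beta=m$, for every $m$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} L. Angiuli, L. Lorenzi, \emph{On improvement of summability properties in nonautonomous Kolmogorov equations}, arXiv:1207.1293 (2012).

\bibitem{AL17} L. Angiuli, L. Lorenzi, \emph{On the estimates of the derivatives of solutions to nonautonomous Kolmogorov equations and their consequences}, arXiv:1702.02428 (2017).

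\bibitem{ALL} L. Angiuli, L. Lorenzi, A. Lunardi, \emph{Hypercontractivity and asymptotic behaviour in nonautonomous Kolmogorov equations}, Comm. Partial Differential Equations \textbf{38} (2013), 2049--2080.

\bibitem{ATW} M. Arnaudon, A. Thalmaier, F.-Y. Wang, \emph{Harnack inequality and heat kernel estimates on manifolds with curvature unbounded below}, Bull. Sci. Math. \textbf{130} (2006), 223--233.

\bibitem{Ban} V. Bansaye, \emph{Approximation of stochastic processes by non-expansive flows and coming down from infinity}, arXiv:1511.07396 (2015).

\bibitem{CG} P. Cattiaux, A. Guillin, \emph{Hitting times, functional inequalities, Lyapunov conditions and uniform ergodicity}, arXiv:1604.06336 (2016).

\bibitem{CT} L.-J. Cheng, A. Thalmaier, \emph{Evolution systems of measures and semigroup properties on evolving manifolds}, arXiv:1708.04951 (2017).

\bibitem{DS} E.B. Davies, B. Simon, \emph{Ultracontractivity and the heat kernel for Schr\"odinger operators and Dirichlet Laplacians}, J. Funct. Anal. \textbf{59} (1984), 335--395.

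\bibitem{DZ} A. Dembo, O. Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd ed., Springer, New York, 1998.

\bibitem{Gross} L. Gross, \emph{Logarithmic Sobolev inequalities}, Amer. J. Math. \textbf{97} (1975), 1061--1083.

\bibitem{KKR} O. Kavian, G. Kerkyacharian, B. Roynette, \emph{Quelques remarques sur l'ultracontractivit\'e}, J. Funct. Anal. \textbf{111} (1993), 155--196.

\bibitem{KLL} M. Kunze, L. Lorenzi, A. Lunardi, \emph{Nonautonomous Kolmogorov parabolic equations with unbounded coefficients}, Trans. Amer. Math. Soc. \textbf{362} (2010), 169--198.

\bibitem{LLW} H. Li, D. Luo, J. Wang, \emph{Harnack inequalities for SDEs with multiplicative noise and non-regular drift}, arXiv:1310.4382 (2013).

\bibitem{LR} T. Lindvall, L.C.G. Rogers, \emph{Coupling of multidimensional diffusions by reflection}, Ann. Probab. \textbf{14} (1986), 860--872.

\bibitem{PW} E. Priola, F.-Y. Wang, \emph{Gradient estimates for diffusion semigroups with singular coefficients}, J. Funct. Anal. \textbf{236} (2006), 244--264.

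\bibitem{RW} M. R\"ockner, F.-Y. Wang, \emph{Supercontractivity and ultracontractivity for (non-symmetric) diffusion semigroups on manifolds}, Forum Math. \textbf{15} (2003), 893--921.

\bibitem{W11} F.-Y. Wang, \emph{Harnack inequality for SDE with multiplicative noise and extension to Neumann semigroup on nonconvex manifolds}, Ann. Probab. \textbf{39} (2011), 1449--1467.

\bibitem{W16} F.-Y. Wang, \emph{Exponential contraction in Wasserstein distances for diffusion semigroups with negative curvature}, arXiv:1603.05749 (2016).

\end{thebibliography}

\end{document}
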